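\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\WT}[1]{\widetilde{#1}}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Finite group actions and Dirac spectra of singular orbifolds}
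\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirac spectrum does not distinguish singular orbifolds from
manifolds. In every dimension $n\ge 4$ we construct a closed connected spin
orbifold with singular points which is Dirac isospectral to a closed connected
spin manifold. The two spaces can be chosen both flat or both hyperbolic. They
are also isospectral on every bundle associated to a representation of
$\Spin(n)$ in which $-1$ acts by $-1$. We then determine exactly which
singularities are inaudible in this stronger sense. A finite subgroup of
$\SO(n)$ is a local group in such an example if and only if it is a $2$-group
that lifts to $\Spin(n)$. The constructions use finite group actions which
preserve a spin structure but do not lift to it.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A finite group of isometries with fixed points has a singular quotient, and a
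basic problem in spectral geometry is whether these singularities can be heard.
Can a closed Riemannian orbifold with singular points have the same spectrum as
a closed manifold? The problem has been studied extensively for the Laplacian on
functions and on forms (see Gordon's survey \cite{Go}). In this paper we answer
it for the Dirac operator.

For functions there are strong obstructions. Gordon and Rossetti \cite{GR}
proved that a singular orbifold is never isospectral to a manifold with which it
shares a Riemannian cover (see also Sutton \cite{Sut}). Dryden, Gordon,
Greenwald and Webb \cite{DGGW} obtained further obstructions from heat
invariants. Isospectral orbifolds can have different local groups
\cite{SSW, RSW}, but in those examples both spaces are singular. For forms of
middle degree, orbifolds isospectral to manifolds were found in \cite{GR}, and
the detection of singularities by Hodge spectra is studied in \cite{GGKMSS}. For
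the Dirac operator, isospectral manifolds are known in several geometries
\cite{Ba, AB, MP, BL}, and the spectral theory on orbifolds was developed by
Farsi \cite{Fa}. To our knowledge, it was not known whether a singular orbifold
can be Dirac isospectral to a manifold.

Our examples have a much stronger property. Call a representation of $\Spin(n)$
\emph{spinorial} if $-1$ acts by $-1$. The tensor product of the spinor module
with any tensor representation is of this kind. Two spin orbifolds are
\emph{spinorially isospectral} if their Dirac operators are isospectral, and so
are their connection Laplacians on the bundles associated to each spinorial
representation.

\begin{theorem}[see Propositions \ref{prop:flat}, \ref{prop:hyp}]\label{thm:A}
For every $n\ge4$, there exist a closed connected spin $n$-manifold $M$ and a
closed connected spin $n$-orbifold $\CO$ with non-empty singular set which are
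spinorially isospectral. One can choose $M$ and $\CO$ to have a common
Riemannian double cover, and to be both flat or both hyperbolic.
\end{theorem}

Thus the theorem of Gordon and Rossetti on common covers fails for spinors. The
simplest example is the Kummer orbifold $T^4/\{\pm1\}$, with a suitable spin
structure. It is Dirac isospectral to a bielliptic surface.

The next result says exactly which singularities can be hidden.

\begin{theorem}[see Corollaries \ref{cor:suff}, \ref{cor:nec}]\label{thm:B}
Let $n\ge2$ and let $\Gamma\subset\SO(n)$ be finite. The following are
equivalent.
\begin{enumerate}
\item $\Gamma$ is a local group of a closed connected spin $n$-orbifold which is
spinorially isospectral to a closed spin manifold.
\item $\Gamma$ is a $2$-group, and it is the isomorphic image of a subgroup of
$\Spin(n)$.
\end{enumerate}
\end{theorem}

For instance, a Kleinian singularity $\mathbb{C}^2/\Gamma$ with
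$\Gamma\subset\mathrm{SU}(2)$ can be hidden if and only if $|\Gamma|$ is a power
of $2$. No non-trivial group satisfies (2) when $n\le3$, so the range of
dimensions in Theorem \ref{thm:A} is optimal. For pairs with a common cover, it
is optimal for the Dirac operator alone.

\begin{prop}[see Section \ref{subsec:codim2}]\label{prop:C}
Suppose that a closed spin orbifold $\CO$ and a closed spin manifold have a
common finite Riemannian cover, and that the squares of their Dirac operators
are isospectral. Then the singular set of $\CO$ has codimension at least $4$.
\end{prop}

We do not know whether the Dirac operator alone detects singularities in
dimensions $2$ and $3$ when there is no common cover. We now outline the
arguments.

\subsection{Spin profiles}
Let a finite group $G$ act on a spin manifold $X$ and preserve the spin
structure. The lifts of its elements form a central extension $\WT G$ of $G$ by
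$\{1,z\}$. The class of this extension in $H^2(G;\Z/2)$ is called the
\emph{spin profile} by Cho and Hong \cite[Section 5]{CH}. The element $z$ acts
by $-1$ on sections of every spinorial bundle. Hence an element $h$ which is
conjugate to $zh$ has trace zero on every eigenspace, whether or not it has
fixed points. This can happen only for a non-trivial profile.

\subsection{Isospectral quotients}
We apply this vanishing within Sunada's method \cite{Sun}, whose
representation-theoretic forms are due to B\'erard \cite{Be} and
Parzanchevski--Band \cite{PB}. The closest precedent is the middle degree
construction in \cite{GR}. There an orientation reversing involution
anticommutes with the Hodge star, so that passing to the quotient halves all
multiplicities. Here the anticommuting partner is a second isometry, and the
sign comes from the spin profile. For this reason one example serves for all
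spinorial bundles, and the quotients are orientable. Two involutions suffice for
Theorem \ref{thm:A}. For arbitrary $2$-groups we use a wreath product.

\subsection{Audible singularities}
In the other direction we work on the spin frame bundle, which is a manifold
even when the base is singular. (Frame bundles were used in the spectral theory
of orbifolds by Stanhope and Uribe \cite{SU}.) The spinorial spectra determine
the difference of the heat traces twisted by $\gamma$ and by $-\gamma$, for
$\gamma\in\Spin(n)$. If $\gamma$ has odd order, then $-\gamma$ has no fixed
points, so the fixed points of $\gamma$ can be heard.

\subsection*{Notations and Conventions}
Manifolds and orbifolds are closed, connected, oriented and Riemannian, of
dimension $n\ge2$, except for universal covers. Orbifolds are effective, and a
point is singular if its local group is non-trivial. Spectra are counted with
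multiplicities, and only spaces of the same dimension are compared. We write
$K=\Spin(n)$, and use the Clifford relation $v^2=-q(v)$ for a quadratic form
$q$. For orthonormal vectors this gives
\begin{equation}\label{eq:cliff}
(e_1e_2)^2=-1,\qquad (e_1e_2e_3e_4)^2=1.
\end{equation}
We refer to \cite{LM} for basic spin geometry.

\section{Spin orbifolds and spin profiles}

\subsection{Spin structures on orbifolds}
The oriented orthonormal frame bundle $\Fr(\CO)$ of an orbifold $\CO$ is a
closed manifold with a right $\SO(n)$-action. The stabilizer of a frame is the
local group at the underlying point. A \emph{spin structure} is a double
covering $P\to\Fr(\CO)$, with a right $K$-action covering the $\SO(n)$-action,
such that $-1\in K$ acts as the covering involution.

\begin{lemma}\label{lem:local}
The stabilizer of $u\in P$ in $K$ maps isomorphically onto the corresponding
local group. In particular, no local group of a spin orbifold contains a
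rotation by $\pi$ whose fixed subspace has codimension $2$.
\end{lemma}
\begin{proof}
An element of $\SO(n)$ which fixes the frame below $u$ has two lifts to $K$.
Exactly one of them fixes $u$, since $-1$ exchanges the two points over that
frame. The lifts $\pm e_1e_2$ of a rotation by $\pi$ have order $4$ by
\eqref{eq:cliff}, which gives the second statement.
\end{proof}

Let $\tau:K\to\mathrm{U}(W)$ be a finite dimensional unitary representation.
Sections of the associated bundle $E_\tau$ are the maps $s:P\to W$ with
$s(uk)=\tau(k)^{-1}s(u)$. The Levi-Civita connection defines the connection
Laplacian $\nabla^*\nabla$ on $E_\tau$, and the Dirac operator $D$ when $W$ is
the complex spinor module. For odd $n$ we fix one of the two irreducible
Clifford modules throughout.

\begin{definition}
We call $\tau$ and $E_\tau$ \emph{spinorial} if $\tau(-1)=-1$. Two spin
orbifolds are \emph{spinorially isospectral} if they have the same spectrum for
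$D$, and the same spectrum for $\nabla^*\nabla$ on $E_\tau$ for every spinorial
$\tau$.
\end{definition}

\subsection{Spin profiles and quotients}
Let $X$ be a manifold with spin structure $P$. A \emph{lift} of an orientation
preserving isometry is a $K$-equivariant diffeomorphism of $P$ covering the
induced map of $\Fr(X)$. The identity has two lifts, $1$ and $z$, where
$z(u)=u\cdot(-1)$.

Let $G$ be a finite group of such isometries, each of which has a lift. The
group $\WT G$ of all lifts is a central extension
\begin{equation}\label{eq:ext}
1\to\{1,z\}\to\WT G\to G\to1,
\end{equation}
whose class is the spin profile of the action \cite[Section 5]{CH}. The group
$\WT G$ acts unitarily on sections of $E_\tau$ by $(gs)(u)=s(g^{-1}u)$, and
commutes with $D$ and $\nabla^*\nabla$. If $\tau$ is spinorial, then
\begin{equation}\label{eq:z}
zs=-s.
\end{equation}
For a subgroup $H\subset\WT G$ with $z\notin H$, we denote by $X/H$ the quotient
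orbifold of $X$ by the image of $H$ in $G$.

\begin{lemma}\label{lem:quot}
$P/H$ is a spin structure on $X/H$. The eigenspaces of $D$ and of
$\nabla^*\nabla$ on $X/H$ are the $H$-invariant parts of the corresponding
eigenspaces on $X$.
\end{lemma}
\begin{proof}
An isometry of $X$ which fixes a frame is the identity. Since $z\notin H$, the
group $H$ therefore acts freely on $\Fr(X)$. So $P/H\to\Fr(X)/H=\Fr(X/H)$ is a
double covering whose involution is $-1$. Equivariant maps $P/H\to W$ are the
$H$-invariant equivariant maps $P\to W$, and both operators are local.
\end{proof}

\section{Isospectral quotients in the easiest case}\label{sec:easy}

\subsection{Anticommuting involutions}
In this section we work under the following hypothesis.

\begin{assumption}\label{as:anti}
There are $a,b\in\WT G$ with
$$a^2=b^2=1,\qquad ab=zba.$$
\end{assumption}

The images of $a$ and $b$ generate $\Z/2\times\Z/2$. Over this subgroup the
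extension \eqref{eq:ext} is the dihedral group of order $8$.

\begin{prop}\label{prop:anti}
$X/\langle a\rangle$ and $X/\langle b\rangle$ are spinorially isospectral.
\end{prop}
\begin{proof}
By \eqref{eq:z}, $a$ and $b$ act on the sections of a spinorial bundle as
anticommuting involutions. Put $U=(a+b)/\sqrt2$. Then
$$U^2=1,\qquad Ua=\frac{1+ba}{\sqrt2}=bU.$$
Hence $U$ maps the $a$-invariant sections isomorphically onto the $b$-invariant
sections. It commutes with $D$ and $\nabla^*\nabla$, so Lemma \ref{lem:quot}
applies.
\end{proof}

The same intertwiner appears for mixed Dirichlet--Neumann boundary problems
\cite{LPP, PB}. To prove Theorem \ref{thm:A}, it remains to arrange that $a$
acts freely on $X$ while $b$ has fixed points.

\subsection{Flat examples}
\begin{prop}\label{prop:flat}
For $n\ge4$, Assumption \ref{as:anti} can be satisfied on $X=\R^n/\Z^n$ so that
$a$ acts freely and $b$ has fixed points.
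\end{prop}
\begin{proof}
The spin structure of $\R^n$ is the group $\R^n\rtimes K$, with multiplication
$$(v,k)(v',k')=(v+k\cdot v',\,kk').$$
Left multiplications are lifts of isometries. Put
$$\Lambda=\{(m,(-1)^{m_1})\mid m\in\Z^n\},\qquad
P=\Lambda\backslash(\R^n\rtimes K).$$
Then $P$ is a spin structure on $X$. Consider
$$a=(\tfrac12e_1,\;e_3e_4),\qquad b=(0,\;e_1e_2e_3e_4).$$
Their linear parts change the signs of some coordinates, so they normalize
$\Lambda$ and act on $P$. By \eqref{eq:cliff} we have $a^2=(e_1,-1)\in\Lambda$
and $b^2=1$. Since $e_3e_4$ commutes with $e_1e_2e_3e_4$,
$$ab=(e_1,1)\,ba=(e_1,-1)(0,-1)\,ba.$$
Thus $ab=zba$ on $P$. On $X$ we have
\begin{align*}
a(x)&=(x_1+\tfrac12,\;x_2,\;-x_3,\;-x_4,\;x_5,\dots,x_n),\\
b(x)&=(-x_1,\;-x_2,\;-x_3,\;-x_4,\;x_5,\dots,x_n).
\end{align*}
So $a$ acts freely, and $b$ fixes sixteen tori of codimension $4$.
\end{proof}

For $n=4$ the quotients are a bielliptic surface and the Kummer orbifold. On
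either one, the multiplicity of $\lambda\in\R$ as a Dirac eigenvalue is the
number of $\xi\in(\frac12+\Z)\times\Z^3$ with $2\pi|\xi|=|\lambda|$. This is
half of its multiplicity on $X$.

\subsection{Hyperbolic examples}
We obtain spin structures from congruence subgroups of spin groups, as in
Long--Reid \cite{LR}. Two primes are needed. The first produces the spin
profile, and the second makes $a$ act freely.

Let $R=\Z[\sqrt2]$, let $n\ge4$, and consider
$$q=x_1^2+\dots+x_n^2-\sqrt2\,x_0^2.$$
Let $\Pi=\Spin(q)(R)$, a subgroup of the units in the Clifford algebra of $q$
over $R$. Put $\fp=(3-\sqrt2)$ and $\fq=(3)$. Then $R/\fp=\F_7$, with
$\sqrt2\equiv3$, and $R/\fq=\F_9$. We use three standard facts.
\begin{enumerate}
\item[(i)] $\Pi$ is a cocompact lattice in $\Spin(n,1)$, since the Galois
conjugate of $q$ is definite \cite{Bo}.
\item[(ii)] The reduction map $\Pi\to\Spin(q)(\F_7)\times\Spin(q)(\F_9)$ is
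onto. Indeed, $\Spin(q)$ is simply connected, almost simple, and non-compact at
one real place, so it has strong approximation \cite[Theorem 7.12]{PR}. It is
smooth at $\fp$ and $\fq$, where $q$ is unimodular.
\item[(iii)] An element of finite order in $\Pi$ which is congruent to $1$
modulo $\fp$, or modulo $\fq$, equals $1$. This is Minkowski's lemma, since both
primes are odd and unramified.
\end{enumerate}

\begin{prop}\label{prop:hyp}
For $n\ge4$, Assumption \ref{as:anti} can be satisfied on a hyperbolic
$n$-manifold so that $a$ acts freely and $b$ has fixed points.
\end{prop}
\begin{proof}
Let $\Lambda$ be the kernel of the surjection
$$\pi:\Pi\to\WT G:=\Spin(q)(\F_7)\times\big(\Spin(q)(\F_9)/\{\pm1\}\big).$$
It is torsion-free by (iii). Hence $X=\Lambda\backslash\HH^n$ is a closed
hyperbolic manifold, and $P=\Lambda\backslash\Spin(n,1)$ is a spin structure on
it. The group $\WT G=\Pi/\Lambda$ acts on $P$ by lifts of isometries, with
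$z=\pi(-1)=(-1,1)$, and $\WT G/\{1,z\}$ acts effectively on $X$.

Let $\beta=e_1e_2e_3e_4\in\Pi$ and $b=\pi(\beta)$. Then $b^2=1$. The element $b$
has fixed points on $X$, because $\beta$ has fixed points on $\HH^n$.

Modulo $\fp$, the vector $f=e_0/2$ satisfies $q(f)=-3/4=1$. So
$e_1,\dots,e_4,f$ are orthonormal over $\F_7$, and
$$\alpha=e_1e_2e_3f\in\Spin(q)(\F_7)$$
satisfies $\alpha^2=1$. Since $e_4$, $f$ and $e_1e_2e_3$ anticommute pairwise,
we have $\alpha\beta=-\beta\alpha$ modulo $\fp$. Thus $a=(\alpha,1)$ satisfies
$a^2=1$ and $ab=zba$.

Suppose that $a$ fixes a point of $X$. Then some $\gamma\in\Pi$ with
$\pi(\gamma)=a$ fixes a point of $\HH^n$, and so has finite order. As
$\gamma\equiv\pm1$ modulo $\fq$, fact (iii) gives $\gamma=\pm1$. This
contradicts $\alpha\neq\pm1$.
\end{proof}

Propositions \ref{prop:anti}, \ref{prop:flat} and \ref{prop:hyp} prove Theorem
\ref{thm:A}, with $M=X/\langle a\rangle$ and $\CO=X/\langle b\rangle$.

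\section{General isospectral quotients}

\subsection{Silent subgroups}
We return to an arbitrary extension \eqref{eq:ext}.

\begin{definition}
A subgroup $H\subset\WT G$ with $z\notin H$ is \emph{silent} if every $h\ne1$ in
$H$ is conjugate in $\WT G$ to $zh$.
\end{definition}

The subgroups $\langle a\rangle$ and $\langle b\rangle$ of Section
\ref{sec:easy} are silent. The following proposition is Schur's classical
vanishing of projective characters, applied to eigenspaces.

\begin{prop}\label{prop:silent}
If $H_0$ and $H_1$ are silent subgroups of the same order, then $X/H_0$ and
$X/H_1$ are spinorially isospectral.
\end{prop}
\begin{proof}
Let $V$ be an eigenspace of $D$, or of $\nabla^*\nabla$ on a spinorial bundle
over $X$. Let $\chi$ be its character. If $h$ is conjugate to $zh$, then
$\chi(h)=\chi(zh)=-\chi(h)$ by \eqref{eq:z}, so $\chi(h)=0$. Therefore
$$\dim V^{H_i}=\frac1{|H_i|}\sum_{h\in H_i}\chi(h)=\frac{\dim V}{|H_i|}.$$
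Now apply Lemma \ref{lem:quot}.
\end{proof}

\subsection{Construction of examples with prescribed singularities}
\begin{theorem}\label{thm:real}
Let $Y$ be a spin manifold of dimension $n\ge3$, and let $Q$ be a finite
$2$-group of lifts of isometries of $Y$ with $z\notin Q$. Fix a small open ball
$B_0$ in the regular part of $Y/Q$. Then $(Y/Q)\setminus B_0$ embeds
isometrically in a spin $n$-orbifold $\CO$ which is spinorially isospectral to a
spin manifold $M$. Moreover, $\CO$ and $M$ have a common finite Riemannian
cover.
\end{theorem}
\begin{proof}
\emph{Step 1: the group.}
Let $A$ be the group of functions $\epsilon:Q\to\{\pm1\}$, with the $Q$-action
$(h\cdot\epsilon)(x)=\epsilon(h^{-1}x)$. Put
$$\WH G=(A\rtimes Q)\times Q,$$
and write its elements as $(\epsilon,h;h')$. The constant function $-1$ gives a
central involution $\zeta=(-1,1;1)$. Consider the subgroups
$$H_0=\{(1,h;1)\mid h\in Q\},\qquad H_1=\{(1,h;h)\mid h\in Q\}.$$
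Let $h\ne1$. Since $Q$ is a $2$-group, every orbit of $\langle h\rangle$ on $Q$
has even length. Alternating the signs along each orbit gives $\epsilon\in A$
with $h\cdot\epsilon=-\epsilon$. Then for any $h'\in Q$,
\begin{equation}\label{eq:conj}
(\epsilon,1;1)\,(1,h;h')\,(\epsilon,1;1)^{-1}=\zeta\,(1,h;h').
\end{equation}

\emph{Step 2: the covering.}
Let $N$ be the connected sum of $l=|\WH G|$ copies of $S^1\times S^{n-1}$. Form
the connected sum $B=(Y/Q)\,\#\,N$ inside $B_0$. Give it a metric which agrees
with that of $Y/Q$ outside $B_0$. It is a spin orbifold, and since $n\ge3$,
$$\pi_1^{orb}(B)=\pi_1^{orb}(Y/Q)*F_l,$$
where $F_l$ is free of rank $l$. Define a surjection
$\rho:\pi_1^{orb}(B)\to\WH G$ as follows. On the first factor it is the map
$\pi_1^{orb}(Y/Q)\to Q\cong H_1$ given by the covering $Y\to Y/Q$. On $F_l$ it
is any surjection.

Let $\WH X\to B$ be the associated connected Galois covering, with group
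$\WH G$. The map $\rho$ sends each local group injectively into a conjugate of
$H_1$. Hence $\WH X$ is a manifold, and every point stabilizer in $\WH G$ is
conjugate to a subgroup of $H_1$. In particular, a non-trivial element of
$\WH G$ with a fixed point has non-trivial last coordinate. It follows that
\begin{equation}\label{eq:free}
\langle\zeta\rangle\times H_0\ \text{ acts freely on }\WH X.
\end{equation}

\emph{Step 3: the spin structure.}
Let $\WH P$ be the pull-back to $\WH X$ of the spin structure of $B$. The deck
group $\WH G$ acts on it. Put
$$X=\WH X/\langle\zeta\rangle,\qquad
P=\WH P\big/\big(u\sim\zeta u\cdot(-1)\big).$$
By \eqref{eq:free}, $X$ is a manifold and $P$ is a spin structure on it. The
group $G=\WH G/\langle\zeta\rangle$ acts effectively on $X$. The group $\WH G$
acts on $P$ by lifts, and $\zeta$ acts as $z$. Thus $\WH G$ is the group $\WT G$
of \eqref{eq:ext}. By \eqref{eq:conj}, both $H_0$ and $H_1$ are silent. So
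$M=X/H_0$ and $\CO=X/H_1$ are spinorially isospectral by Proposition
\ref{prop:silent}. By \eqref{eq:free}, $M$ is a manifold.

Finally, let $Y^\circ\subset Y$ be the preimage of $(Y/Q)\setminus B_0$. The
preimage of the same set in $\WH X$ is $\WH G\times_{H_1}Y^\circ$. One of its
components is a copy of $Y^\circ$ with stabilizer $H_1$. The image of this
component in $\CO=\WH X/(\langle\zeta\rangle\times H_1)$ is $Y^\circ/Q$.
\end{proof}

\begin{corollary}\label{cor:suff}
In Theorem \ref{thm:B}, (2) implies (1).
\end{corollary}
\begin{proof}
If $\Gamma$ is trivial, take any spin manifold. Otherwise $\Gamma$ contains an
involution with a lift of order $2$, so $n\ge4$ by \eqref{eq:cliff}. Let
$Q\subset\Spin(n)$ map isomorphically onto $\Gamma$. The spin structure of
$Y=S^n$ is $\Spin(n+1)$, on which $Q$ acts by left multiplication. The local
group of $Y/Q$ at a pole is $\Gamma$. Now apply Theorem \ref{thm:real}.
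\end{proof}

\subsection{Generalizations}
\noindent{\bf (1)} The proof of Proposition \ref{prop:silent} only uses that the
operator commutes with $\WT G$. So our pairs are isospectral for every
self-adjoint elliptic differential operator on a spinorial bundle which is
naturally associated with the metric and the spin structure. This includes the
Dirac operators twisted by tensor bundles.

\noindent{\bf (2)} The restriction to $2$-groups disappears if a flat line
bundle is allowed. For an arbitrary finite $Q$, let $A$ consist of the functions
from $Q$ to the $|Q|$-th roots of unity, and let $Z\subset A$ be the constants.
As in \eqref{eq:conj}, every $h\ne1$ in $H_i$ is conjugate to $\lambda h$, where
$\lambda\in Z$ has the same order as $h$. Hence $h$ has trace zero on each
eigenspace of spinors over $\WH X$ on which $Z$ acts by a fixed faithful
character. It follows that the manifold $\WH X/(Z\times H_0)$ and the orbifold
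$\WH X/(Z\times H_1)$ have isospectral Dirac operators, after twisting by the
flat Hermitian line bundles which this character defines.

\section{Audible singularities}

\subsection{Local groups with elements of odd order}
Let $\CO$ be a spin orbifold with spin structure $P$. Fix a bi-invariant metric
on $K$, the same for all orbifolds. Give the closed manifold $P$ the
$K$-invariant metric in which the Levi-Civita horizontal spaces are orthogonal
to the orbits. The horizontal spaces carry the metric of $\CO$, and the vertical
spaces carry that of $K$. Let $\Delta$ be the Laplacian of $P$, and let $p_t$ be
its heat kernel. For $k\in K$ put $(R_k\varphi)(u)=\varphi(uk)$ and
$$T(k,t)=\Tr\big(R_k\,e^{-t\Delta}\big)=\int_Pp_t(uk,u)\,du.$$

\begin{lemma}\label{lem:odd}
The function $T(k,t)-T(-k,t)$ is determined by the spectra of $\nabla^*\nabla$
on the spinorial bundles over $\CO$.
\end{lemma}
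\begin{proof}
In each orbifold chart, the spin frame bundle is a Riemannian submersion with
totally geodesic fibres. So $\Delta$ is the sum of the horizontal Laplacian and
the Casimir operator of $K$. By the Peter--Weyl theorem,
$$L^2(P)=\bigoplus_\tau W_\tau^*\otimes L^2(\CO;E_\tau),$$
where $\tau$ runs over the irreducible representations of $K$. On the summand of
$\tau$, the operator $R_k$ acts by $\tau^*(k)\otimes1$. The operator $\Delta$
acts by $1\otimes(\nabla^*\nabla+c_\tau)$, where the Casimir eigenvalue $c_\tau$
depends only on $\tau$. Since $e^{-t\Delta}$ is of trace class,
$$T(k,t)=\sum_\tau\overline{\chi_\tau(k)}\;e^{-tc_\tau}\,
\Tr\big(e^{-t\nabla^*\nabla}\mid E_\tau\big),$$
and the sum converges absolutely. If $\tau$ is not spinorial, then $\tau(-1)=1$
by Schur's lemma. Such terms cancel in $T(k,t)-T(-k,t)$.
\end{proof}

\begin{lemma}\label{lem:fix}
If $k$ has no fixed point on $P$, then $T(k,t)\to0$ as $t\to0$. If $k$ has a
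fixed point, then $\liminf_{t\to0}T(k,t)>0$.
\end{lemma}
\begin{proof}
Let $d=\dim P$. On a closed manifold there are constants $c,C>0$ such that
$$c\,t^{-d/2}e^{-C\,\mathrm{dist}(u,v)^2/t}\le p_t(u,v)
\le C\,t^{-d/2}e^{-c\,\mathrm{dist}(u,v)^2/t}$$
for $0<t\le1$ (see \cite{LY}). If $k$ has no fixed point, then
$\mathrm{dist}(uk,u)$ has a positive lower bound, and the first claim follows.

Suppose that $k$ fixes $u_0$. On the ball of radius $\sqrt t$ about $u_0$ we
have $\mathrm{dist}(uk,u)\le2\sqrt t$. So the integrand is at least a constant
times $t^{-d/2}$ there. This ball has volume comparable to $t^{d/2}$, and the
integrand is positive everywhere.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $\CO_1$ and $\CO_2$ be spinorially isospectral, with spin structures $P_1$
and $P_2$. An element $\gamma\in K$ of odd order has a fixed point on $P_1$ if
and only if it has one on $P_2$.
\end{theorem}
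\begin{proof}
Let $m$ be the order of $\gamma$. The element $(-\gamma)^m=-1$ acts freely on
$P_i$, so $-\gamma$ has no fixed point on $P_i$. Write $T_i$ for the function
$T$ of $P_i$. By Lemmas \ref{lem:odd} and \ref{lem:fix},
$$T_1(\gamma,t)-T_2(\gamma,t)=T_1(-\gamma,t)-T_2(-\gamma,t)\longrightarrow0
\qquad(t\to0).$$
The claim now follows from Lemma \ref{lem:fix} applied to $\gamma$.
\end{proof}

\begin{corollary}\label{cor:nec}
In Theorem \ref{thm:B}, (1) implies (2).
\end{corollary}
\begin{proof}
By Lemma \ref{lem:local}, $\Gamma$ is the isomorphic image of the stabilizer of
a point of the spin structure. If it is not a $2$-group, this stabilizer
contains an element $\gamma\ne1$ of odd order. But $K$ acts freely on the spin
structure of a manifold. This contradicts Theorem \ref{thm:odd}.
\end{proof}

\subsection{Strata of codimension two}\label{subsec:codim2}
We recall two standard heat expansions (see \cite[Chapters 2 and 6]{BGV}). Let
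$X$ be a spin manifold, and let $r$ be the rank of its spinor bundle $S$. As
$t\to0$,
\begin{equation}\label{eq:heat1}
\Tr\,e^{-tD^2}=r(4\pi t)^{-n/2}
\Big(\vol(X)-\frac t{12}\int_X\mathrm{scal}+O(t^2)\Big).
\end{equation}
If $h$ is a lift of an isometry, then
\begin{equation}\label{eq:heat2}
\Tr\big(h\,e^{-tD^2}\big)=\sum_{F}(4\pi t)^{-\dim F/2}
\Big(\int_F\frac{\mathrm{tr}(h|S)}{\det(1-h|\nu_F)}+O(t)\Big).
\end{equation}
Here $F$ runs over the components of the fixed set, and $\nu_F$ is the normal
bundle. Each $F$ has even codimension, since $h$ preserves the orientation.

\begin{proof}[Proof of Proposition \ref{prop:C}]
Let $M$ be the manifold, and let $X$ be a finite cover of both $M$ and $\CO$.
After passing to a further finite cover, we may assume that $\CO=X/H$. Here $H$
acts on the spin structure pulled back from $\CO$. Then
$$\Tr\,e^{-tD_M^2}=\Tr\,e^{-tD_\CO^2}
=\frac1{|H|}\sum_{h\in H}\Tr\big(h\,e^{-tD_X^2}\big).$$
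The leading terms give $\vol(M)=\vol(X)/|H|$, so $X\to M$ has degree $|H|$.
Hence the two terms displayed in \eqref{eq:heat1} for $M$ equal those
contributed by $h=1$. Comparing the coefficients of $t^{-(n-2)/2}$, we obtain
\begin{equation}\label{eq:vanish}
\sum_{F}\ \sum_{1\ne h\in H_F}\int_F
\frac{\mathrm{tr}(h|S)}{\det(1-h|\nu_F)}=0.
\end{equation}
Here $F$ runs over the submanifolds of codimension $2$ which are components of
the fixed set of some element of $H$, and $H_F$ is the pointwise stabilizer of
$F$.

The group $H_F$ acts faithfully on the normal planes. So it is cyclic, and its
order $m\ge3$ is odd by Lemma \ref{lem:local}. The element which rotates by
$2\pi j/m$ acts on $S$ through its unique lift of odd order,
$$(-1)^j\big(\cos(\pi j/m)+\sin(\pi j/m)\,e_1e_2\big).$$
Since $e_1e_2$ has trace zero on $S$, the contribution of $F$ to
\eqref{eq:vanish} is
$$\frac r4\,\vol(F)\sum_{j=1}^{m-1}(-1)^j\,\frac{\cos(\pi j/m)}{\sin^2(\pi j/m)}.$$
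The terms for $j$ and $m-j$ are equal. For $1\le j\le(m-1)/2$ the fractions are
positive and strictly decreasing, so the alternating sum is negative. Thus every
$F$ contributes a negative amount, and \eqref{eq:vanish} shows that there is no
such $F$. All fixed sets of non-trivial elements therefore have codimension at
least $4$.
\end{proof}

\section{$S^2\times S^2$ with a $\Z/2\times\Z/2$-action}
We finish with an example whose fundamental groups are finite. Let $\rho_\theta$
be the rotation of $S^2$ by $\theta$ about a fixed axis, and let $\sigma$ be the
reflection in a plane containing this axis. On $X=S^2\times S^2$ consider
$$f(x,y)=(-x,\;\sigma y),\qquad g(x,y)=(\rho_\pi x,\;\rho_\pi y).$$
These are commuting orientation preserving involutions. The first is free, and
the second has four fixed points. Since $X$ is simply connected, its spin
structure is unique, and every orientation preserving isometry has a lift.

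\noindent{\bf (i)} The rotations $(\rho_\theta,\rho_\phi)$ lift to an action
$b(\theta,\phi)$ of $\R^2$ on $P$. Looking at the fibre over a pair of poles, we
find $b(2\pi,0)=b(0,2\pi)=z$. So $b=b(\pi,\pi)$ is a lift of $g$ with $b^2=1$.

\noindent{\bf (ii)} Let $a$ be a lift of $f$. By continuity we have
$a\,b(\theta,\phi)\,a^{-1}=b(\theta,-\phi)$. Hence $aba^{-1}=b(\pi,-\pi)=zb$.

\noindent{\bf (iii)} The map $fg$ is a reflection on each factor, so it fixes a
torus of codimension $2$. By \eqref{eq:cliff}, $(ab)^2=z$. On the other hand,
(i) and (ii) give $(ab)^2=za^2$. Therefore $a^2=1$.

Thus Assumption \ref{as:anti} holds. The relations among the lifts are unchanged
when the metric is deformed through metrics invariant under $f$ and $g$. So for
every such metric, the $S^2$-bundle $X/\langle a\rangle$ over $\R P^2$ is
spinorially isospectral to the orbifold $X/\langle b\rangle$, which has four
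singular points of type $\mathbb{C}^2/\{\pm1\}$. For the product of unit
spheres, both spaces are Einstein with positive scalar curvature.

\bibliographystyle{amsalpha}
\begin{thebibliography}{GGKMSS}
\bibitem[AB]{AB} B. Ammann and C. B\"ar,
{\em The Dirac operator on nilmanifolds and collapsing circle bundles,}
Ann. Global Anal. Geom. 16 (1998), 221--253.
\bibitem[Ba]{Ba} C. B\"ar,
{\em The Dirac operator on space forms of positive curvature,}
J. Math. Soc. Japan 48 (1996), 69--83.
\bibitem[Be]{Be} P. B\'erard,
{\em Transplantation et isospectralit\'e I,}
Math. Ann. 292 (1992), 547--559.
\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne,
{\em Heat kernels and Dirac operators,} Springer, 1992.
\bibitem[BL]{BL} S. Boldt and E. A. Lauret,
{\em An explicit formula for the Dirac multiplicities on lens spaces,}
J. Geom. Anal. 27 (2017), 689--725.
\bibitem[Bo]{Bo} A. Borel,
{\em Compact Clifford--Klein forms of symmetric spaces,}
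Topology 2 (1963), 111--122.
\bibitem[CH]{CH} C.-H. Cho and H. Hong,
{\em Finite group actions on Lagrangian Floer theory,} arXiv:1307.4573.
\bibitem[DGGW]{DGGW} E. Dryden, C. Gordon, S. Greenwald and D. Webb,
{\em Asymptotic expansion of the heat kernel for orbifolds,}
Michigan Math. J. 56 (2008), 205--238.
\bibitem[Fa]{Fa} C. Farsi,
{\em Orbifold spectral theory,}
Rocky Mountain J. Math. 31 (2001), 215--235.
\bibitem[GGKMSS]{GGKMSS} K. Gittins, C. Gordon, M. Khalile, I. Membrillo Solis,
M. Sandoval and E. Stanhope,
{\em Do the Hodge spectra distinguish orbifolds from manifolds? Part 1,}
Michigan Math. J. 74 (2024).
\bibitem[Go]{Go} C. Gordon,
{\em Orbifolds and their spectra,}
Spectral geometry, Proc. Sympos. Pure Math. 84, Amer. Math. Soc., 2012, 49--71.
\bibitem[GR]{GR} C. Gordon and J. P. Rossetti,
{\em Boundary volume and length spectra of Riemannian manifolds: what the middle
degree Hodge spectrum doesn't reveal,}
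Ann. Inst. Fourier 53 (2003), 2297--2314.
\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn,
{\em Spin geometry,} Princeton Univ. Press, 1989.
\bibitem[LPP]{LPP} M. Levitin, L. Parnovski and I. Polterovich,
{\em Isospectral domains with mixed boundary conditions,}
J. Phys. A 39 (2006), 2073--2082.
\bibitem[LR]{LR} D. D. Long and A. W. Reid,
{\em Virtually spinning hyperbolic manifolds,}
Proc. Edinb. Math. Soc. 63 (2020), 305--313.
\bibitem[LY]{LY} P. Li and S.-T. Yau,
{\em On the parabolic kernel of the Schr\"odinger operator,}
Acta Math. 156 (1986), 153--201.
\bibitem[MP]{MP} R. Miatello and R. Podest\'a,
{\em The spectrum of twisted Dirac operators on compact flat manifolds,}
Trans. Amer. Math. Soc. 358 (2006), 4569--4603.
\bibitem[PB]{PB} O. Parzanchevski and R. Band,
{\em Linear representations and isospectrality with boundary conditions,}
J. Geom. Anal. 20 (2010), 439--471.
\bibitem[PR]{PR} V. Platonov and A. Rapinchuk,
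{\em Algebraic groups and number theory,} Academic Press, 1994.
\bibitem[RSW]{RSW} J. P. Rossetti, D. Schueth and M. Weilandt,
{\em Isospectral orbifolds with different maximal isotropy orders,}
Ann. Global Anal. Geom. 34 (2008), 351--366.
\bibitem[SSW]{SSW} N. Shams, E. Stanhope and D. Webb,
{\em One cannot hear orbifold isotropy type,}
Arch. Math. 87 (2006), 375--384.
\bibitem[SU]{SU} E. Stanhope and A. Uribe,
{\em The spectral function of a Riemannian orbifold,}
Ann. Global Anal. Geom. 40 (2011), 47--65.
\bibitem[Sun]{Sun} T. Sunada,
{\em Riemannian coverings and isospectral manifolds,}
Ann. of Math. 121 (1985), 169--186.
\bibitem[Sut]{Sut} C. Sutton,
{\em Equivariant isospectrality and Sunada's method,}
Arch. Math. 95 (2010), 75--85.
\end{thebibliography}

\end{document}
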